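\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\allowdisplaybreaks
\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\toba}{\mathscr B}
\newcommand{\htoba}{\widehat{\mathscr B}}
\newcommand{\bq}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\mc}{\mathsf c}
\newcommand{\ot}{\otimes}
\newcommand{\qti}{\widetilde q}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\he}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\vx}[1]{\overset{#1}{\circ}}
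\newcommand{\ed}[1]{\;\overset{#1}{\rule[.55ex]{2.2em}{.4pt}}\;}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Pre-Nichols algebras of finite GK-dimension]{Pre-Nichols algebras of finite GK-dimension for arbitrary braidings of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebras, Nichols algebras, Gelfand--Kirillov dimension. MSC2020: 16T05, 17B37}

\begin{abstract}
We classify the pre-Nichols algebras of finite Gelfand--Kirillov dimension of every braided vector space of diagonal type in characteristic zero. They are not assumed to be multigraded, and no Dynkin diagram is excluded. Each is assembled from a core, taken from an explicit list, a subalgebra of a finite-dimensional nilpotent Lie algebra attached to the core, and a finite-dimensional Lie superalgebra.

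We also determine the connected diagrams that admit non-central extensions, and we correct the known answer in types $\g(2,3)$ and $\g(3,3)$.
\end{abstract}
\maketitle

\section{Introduction}

The base field $\ku$ is algebraically closed of characteristic zero. At a root of unity, the positive part of the De Concini--Kac--Procesi quantum group is a central extension of the positive part of the small quantum group, and its graded dual is Lusztig's algebra of divided powers. These are the basic examples of a pre-Nichols, a Nichols and a post-Nichols algebra. To classify pointed Hopf algebras of finite Gelfand--Kirillov dimension by the Lifting Method, one needs to know the pre-Nichols algebras of finite $\GK$ of a given braided vector space $V$, see \cite{ASa}.

Let $V$ be of diagonal type, with basis $x_1,\dots,x_\theta$ and braiding matrix $\bq$. By \cite{AG}, the Nichols algebra $\toba_\bq$ has finite $\GK$ exactly when its root system is finite, and such matrices are listed in \cite{H}. The papers \cite{ASa,ACS1,ACS2,C} look for an \emph{eminent} pre-Nichols algebra, that is, one of finite $\GK$ that covers all others of finite $\GK$; see \cite{AHV} for a recent account. Building on them, Angiono and Campagnolo \cite[Theorem 1.1]{AC} parametrize the pre-Nichols algebras of finite $\GK$ by sets of roots closed under sums. They make three assumptions:
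\begin{itemize}
\item the pre-Nichols algebras are $\N_0^\theta$-graded;
\item no component of the diagram is of Cartan type $A$ or $D$ with label $-1$;
\item no component is a point with label $\pm1$.
\end{itemize}
We remove all three. The statement needs a few notions.

Let $L_\bq$ be the group of those $\alpha\in\Z^\theta$ of height $0$ with $q_{\alpha\beta}=q_{\beta\alpha}=1$ for all $\beta$. Fix a subgroup $L\subseteq L_\bq$ and put $\Gamma=\Z^\theta/L$. The defining ideal of any pre-Nichols algebra is compatible with the braiding, so it is stable under the characters $q_{\alpha_i,-}$ and $q_{-,\alpha_i}$. Hence for $L=L_\bq$ \emph{every} pre-Nichols algebra is $\Gamma$-graded. The choice $L=0$ gives the setting of \cite{AC}.

A degree $\alpha$ is \emph{transparent} if $q_{\alpha\beta}q_{\beta\alpha}=1$ for all $\beta$. Write $V=V_0\oplus V_1$, where $V_0$ is spanned by the $x_i$ of transparent degree (the isolated points with label $\pm1$) and $V_1$ by the others. Let $\f$ be the free colour Lie superalgebra on $V_0$. Two distinct vertices of non-transparent degree are \emph{twins} if the difference of their degrees is transparent.

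An \emph{enlargement} of $V$ is a finite-dimensional $\Gamma$-graded $\f$-module $P\supseteq V_1$ with finite root system, together with an $\f$-invariant \emph{marking}, such that $V_1$ generates $P$ under $\f$ and the marking. A marking consists of three operations on each component of type $A_3$ or $D_4$ with label $-1$, see Definition \ref{def:marking}. Enlargements are easy to list, because they add at most two twins to each component of $V_1$. To $P$ we attach:
\begin{itemize}
\item a Hopf algebra $C(P)$, equal to $\toba(P)$ when the marking is zero;
\item a finite-dimensional nilpotent Lie algebra $\n(P)$;
\item for each graded subalgebra $\h\subseteq\n(P)$, a central extension $C(P,\h)$ of $C(P)$ by the graded dual of $U(\h)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\bq$ be any braiding matrix with finite root system. The $\Gamma$-graded pre-Nichols algebras of $\bq$ with finite $\GK$ are exactly the algebras
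\[ \toba(P,\h,\rr):=\big(C(P,\h)\rtimes U(\f)\big)/\langle\rr\rangle, \]
where
\begin{enumerate}[label=\rm(\roman*)]
\item $P$ is an enlargement of $V$;
\item $\h$ is a graded $\f$-stable Lie subalgebra of $\n(P)$;
\item $\rr$ is a graded ideal of finite codimension of $\p\rtimes\f$, lying in heights $\ge2$, with $\rr\cap\p=0$ and $[\rr,P]_c=0$. Here $\p$ is the space of transparent primitive elements of $C(P,\h)$.
\end{enumerate}
The triple is determined up to isomorphism by the pre-Nichols algebra. If $L=0$, then $\rr\subseteq\f$ and $\toba(P,\h,\rr)=C(P,\h)\rtimes U(\f/\rr)$.
\end{theorem}

The next theorem identifies $\n(P)$ whenever the marking is zero. Suppose that $V_0=0$. Let $(\Phi^\bq)_\bq$ be the smallest family of subsets of $\Z^\theta$ that is stable under the Weyl groupoid and contains all transparent degrees of the forms $\pm(\operatorname{ord}q_{ii})\alpha_i$ and $\alpha_i-\alpha_j$, $i\ne j$. Put $\Phi^\bq_+=\Phi^\bq\cap\N_0^\theta$. Call a component \emph{exceptional} if it is of Cartan type $A_2$ or $A_3$ with label $-1$.

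\begin{theorem}\label{thm:roots}
Assume that $V_0=0$.
\begin{enumerate}[label=\rm(\alph*)]
\item $\Phi^\bq$ is the root system of a semisimple Lie algebra. Up to a twist, $\n(V)$ is the nilradical of a parabolic subalgebra, and its set of roots is $\Phi^\bq_+$.
\item If no component is exceptional, then $\h\mapsto C(V,\h)$ is an anti-isomorphism of posets from the $\Gamma$-graded subalgebras of $\n(V)$ to the $\Gamma$-graded pre-Nichols algebras of finite $\GK$. For $L=0$, these subalgebras correspond to the subsets of $\Phi^\bq_+$ closed under sums.
\end{enumerate}
\end{theorem}

The exceptional diagrams are the only connected ones with a pre-Nichols algebra of finite $\GK$ that is not a central extension of $\toba_\bq$ (Corollary \ref{cor:question}). This answers \cite[Question 1.2]{AC}. For seven diagrams of types $\g(2,3)$ and $\g(3,3)$, the set $\Phi_+^\bq$ is larger than the one used in \cite{AC}, so the main theorems of \cite{ACS2,AC} have to be amended there (Remark \ref{rem:correction}). Our proofs do not use the eminence theorems quoted above.

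One ingredient of Theorem \ref{thm:main} is not tabulated. Non-zero markings occur only over exceptional components. For these, the corresponding summand of $\n(P)$ is described by linear conditions and has dimension at most $21$, but we do not compute its structure constants.

Several tools come from earlier work. Adjoining a primitive relation as a new vertex is the method of \cite{An1,ASa,ACS1}. Reflections of pre-Nichols algebras are taken from \cite{HS}, cf. \cite{An1,An2}. The passage from central Hopf subalgebras to Lie subalgebras follows \cite{AC}. The enlarged root systems of Cartan type resemble those in Lentner's study of quantum groups at small roots of unity \cite{Le}.

In \S\ref{sec:ext} we construct cores and their universal central extensions. In \S\ref{sec:refl} we prove Theorem \ref{thm:roots} by means of reflections. The cores are classified in \S\ref{sec:cores}, and Theorem \ref{thm:main} is proved in \S\ref{sec:main}.

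\subsection*{Notation}
The letter $\omega$ denotes a primitive cube root of $1$. We write $1^{a_1}\cdots\theta^{a_\theta}$ for $\sum a_i\alpha_i$, and put $\qti_{ij}=q_{ij}q_{ji}$ and $N_i=\operatorname{ord}q_{ii}$. For $i\neq j$, $m_{ij}$ is the least $m\ge0$ with $(m+1)_{q_{ii}}(1-q_{ii}^m\qti_{ij})=0$. The reflection at $i$ is $s_i$, and the reflected matrix is $\rho_i\bq$. Cartan type $X_n$ with label $-1$ is written $X_n(-1)$. For a graded Hopf algebra $R$, we denote by $R^+$, $R^d$ and $\Hc_R$ its augmentation ideal, graded dual and Hilbert series, and set $\Delta'(r)=\Delta(r)-r\ot1-1\ot r$. As in \cite{AC}, $R\le R'$ means that $R$ projects onto $R'$.

\section{On transparent extensions of braided Hopf algebras}\label{sec:ext}

\subsection{The graded setting}
We need generators of different heights. So let $\Gamma$ be any finitely generated abelian group with a bicharacter $\chi$ and a homomorphism $\he:\Gamma\to\Z$. Spaces are $\Gamma$-graded and braided by $\chi$. Hopf algebras are connected and locally finite with respect to $\he$. Twisting by a bilinear cocycle of $\Gamma$ is a braided equivalence, so we may replace $\chi$ by any bicharacter with the same values $\chi(\gamma,\gamma)$.

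A space is \emph{transparent} if all its degrees are. Such spaces form a symmetric category. By a Lie algebra we mean one in this category, that is, a colour Lie superalgebra; the PBW and Milnor--Moore theorems hold for these. The word ``central'' refers to the braided commutator $[\,,]_c$. We write $\Pc_o(R)$ for the span of the primitive elements of non-transparent degree.

A finite-dimensional space $W$ in positive heights is \emph{opaque} if none of its degrees is transparent and they generate $\Gamma$ modulo transparent degrees. When we treat one component of $W$, we replace $\Gamma$ by the subgroup that it generates. A pre-Nichols algebra of $W$ is a graded Hopf quotient of $T(W)$ that projects onto $\toba(W)$.

We use the following facts.
\begin{enumerate}[leftmargin=*,label=(F\arabic*)]
\item\label{F1} For a surjection $\pi:R\to R'$ of Hopf algebras, $Z=R^{\co\pi}$ is an $\ad_c$-stable left coideal subalgebra, $R$ is free over $Z$, and $\Hc_R=\Hc_Z\Hc_{R'}$. This is a bijection between Hopf quotients and such subalgebras, with inverse $Z\mapsto R/\langle Z^+\rangle$. The left coinvariants have the same Hilbert series. See \cite[Proposition 3.6]{A+} and \cite[\S2.2]{AC}.
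\item\label{F2} A non-zero element of least height in a Hopf ideal is primitive. So a Hopf map that is injective on primitive elements is injective.
\item\label{F3} If $\GK R<\infty$, then every finite-dimensional graded subspace of $\Pc(R)$ has finite root system \cite[Lemma 2.8]{ASa}, \cite{AG}. In its diagram, a vertex with label $1$ is isolated, and a subdiagram of Cartan type is of finite type \cite{H}.
\item\label{F4} If $W\subseteq\Pc(R)$ generates $R$, then the graded algebra $\gr_WR$ of the filtration $(\ku+W)^n$ is a pre-Nichols algebra of $W$ with Hilbert series $\Hc_R$.
\end{enumerate}

\subsection{Cores and universal extensions}
A surjection $\pi:K\to K'$ is \emph{transparent} if $K^{\co\pi}$ is, that is, if $\Hc_K/\Hc_{K'}$ is supported in transparent degrees. We then call $K$ a transparent extension of $K'$. A composite of two surjections is transparent if and only if both are.

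Let $K$ be generated by $\Pc_o(K)$, and let $Z(K)$ be its largest central transparent Hopf subalgebra. We call $K$ a \emph{core} if $Z(K)=\ku$, that is, if $K$ has no non-zero central transparent primitive element. The Nichols algebra of an opaque space is a core.

\begin{lemma}\label{lem:core}
If $\pi:K\to K'$ is transparent, then $K^{\co\pi}\subseteq Z(K)$, with equality if and only if $K'$ is a core. Thus $K$ is a transparent extension of a unique core.
\end{lemma}
\begin{proof}
Let $z\in Z=K^{\co\pi}$ and $w\in\Pc_o(K)$ be homogeneous. Then $[w,z]_c\in Z$ has non-transparent degree, so it is zero. Since $Z$ is a transparent left coideal, all three legs of $z_{(1)}\ot z_{(2)}\ot z_{(3)}$ are transparent. Apply the iterated coproduct to $[w,z]_c=0$ and take the part with non-transparent middle leg. It shows that $w$ commutes with the middle legs. So $Z$ generates a central transparent subcoalgebra, and $Z\subseteq Z(K)$.

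If $K'$ is a core, then $\pi(Z(K))=\ku$, so $Z(K)\subseteq Z$. Conversely, let $Z=Z(K)$. The map $K\to K'/\langle Z(K')^+\rangle$ is transparent, so its coinvariants also equal $Z$. Hence $Z(K')=\ku$.
\end{proof}

An endomorphism of $W$ of transparent degree extends to a braided derivation of $T(W)$, which is also a coderivation.

\begin{prop}\label{prop:univ}
Let $C=T(W)/J$ be a core, with $W\subseteq\Pc(C)$ opaque.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item Among the quotients of $T(W)$ that are transparent extensions of $C$, there is one, $\widehat C$, that covers all the others. We have $Z(\widehat C)^d=U(\n)$ for a Lie algebra $\n$. The extensions correspond bijectively to the graded subalgebras $\h\subseteq\n$, and the one attached to $\h$ has Hilbert series $\Hc_C\Hc_{U(\h)}$.
\item Let $e$ be an endomorphism of $W$ of transparent degree that preserves $J$. Then $e$ acts on $\widehat C$ and on $\n$. It acts on the extension attached to $\h$ if and only if it preserves $\h$.
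\item Put $J'=T(W)^+J+JT(W)^+$. Then $\n$ is the space of transparent $\xi\in T(W)^d$ with $\xi(J')=0$ and $[\xi,C^d]_c\subseteq C^d$, modulo those lying in $C^d$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Put $D=(C^d)^+$. The dual of an extension $K$ is a Hopf subalgebra $E\supseteq C^d$ of $T(W)^d$, and the dual of its coinvariants is $E/ED$. If $K$ is a transparent extension, the coinvariants form a Hopf subalgebra by Lemma \ref{lem:core}, so $DE\subseteq ED$.

Let $\widehat E$ be generated by all these $E$. Then $D\widehat E\subseteq\widehat ED$, and the algebra $\widehat E/\widehat ED$ is generated by transparent elements. So $\widehat C=\widehat E^d$ is a transparent extension. The dual of $Z(\widehat C)$ is cocommutative, hence an enveloping algebra. By \ref{F1}, the algebras between $\widehat C$ and $C$ correspond to the left coideal subalgebras of $Z(\widehat C)$. These correspond to its Hopf quotients, and so to the subalgebras of $\n$.

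(b) The transpose of $e$ preserves $D$. Let $E'$ be the Hopf subalgebra generated by the images of $\widehat E$ under all its powers. The Leibniz rule gives $DE'\subseteq E'D$, and $E'/E'D$ is again generated by transparent elements. Hence $E'=\widehat E$, and the claims follow.

(c) Note that $\xi(J')=0$ means $\Delta'(\xi)\in C^d\ot C^d$. For $\xi$ as in the statement, $C^d$ and $\xi$ generate a Hopf subalgebra $E$ such that $E/ED$ is generated by $\xi$. So $\xi\in\widehat E$. Let $Z=Z(\widehat C)$ and $I=Z^+\widehat C$. By freeness,
\[ I/(\widehat C^+I+I\widehat C^+)\simeq Z^+/(Z^+)^2=\n^d. \]
Thus $\xi$ defines an element of $\n$, which is zero exactly when $\xi\in C^d$. Conversely, each element of $\n$ extends to a transparent $\xi\in\widehat E$ with $\xi(J')=0$. For $f\in D$, induction on the height shows that $[\xi,f]_c$ vanishes on $J'$. It also vanishes on $Z^+$, hence on $I$, so it lies in $C^d$.
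\end{proof}

For $C=\toba(W)=\toba_\bq$ we write $\htoba_\bq$ and $\n^\bq$. Here every $e$ preserves $J$, because $J+e(J)$ is a Hopf ideal in tensor degrees $\geq2$. Taking $e$ diagonal, we see that $\htoba_\bq$ is $\N_0^\theta$-graded and does not depend on $\Gamma$.

\subsection{Stars with label $-1$}\label{subsec:stars}
A \emph{star} is a space $\ku x\oplus Y$ of type $A_2(-1)$, $A_3(-1)$ or $D_4(-1)$, where $x$ is joined to all other vertices. After a twist we have
\[ \chi(x,x)=\chi(u,v)=\chi(u,x)=-1,\qquad\chi(x,u)=1\qquad(u,v\in Y). \]
We write $[\,,]$ and $\{\,,\}$ for the ordinary commutator and anticommutator, and put $\bar u=[x,u]$. The elements $x^2$ and $u^2$ are primitive and transparent. Also $\{x,\bar u\}=[x^2,u]$ and $\Delta'(\bar u)=2x\ot u$. Multiplying out gives
\begin{equation}\label{eq:z}
\Delta'\{\bar u,\bar v\}=2[x^2,u]\ot v+2[x^2,v]\ot u+2x\ot[x,\{u,v\}]-4x^2\ot\{u,v\}.
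\end{equation}

\section{Twins, reflections and the root system $\Phi^\bq$}\label{sec:refl}

In this section $\bq$ has finite root system and no vertex of transparent degree.

\subsection{Twins and Serre relations}

\begin{lemma}\label{lem:twins}
The connected diagrams with finite root system that have twins are:
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item Cartan type $A_2$ with label $\omega$;
\item $D_n(-1)$ with $n\ge3$, where $D_3=A_3$;
\item $\vx{-1}\ed{r^{-1}}\vx{r}\ed{r^{-1}}\vx{-1}$ with $r\ne\pm1$;
\item $\vx{-1}\ed{\omega}\vx{-1}\ed{\omega}\vx{-1}$, \ $\vx{-1}\ed{\omega}\vx{-\omega}\ed{\omega}\vx{-1}$, and the triangle with labels $\omega,-1,\omega$ and all edges $\omega^2$, of type $\g(2,3)$;
\item the diagram {\rm(c)} with $r=\omega^{\pm1}$, together with a fourth vertex of label $\omega$ joined to the middle one by an edge $\omega^2$, of type $\g(3,3)$.
\end{enumerate}
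In particular, the difference $\delta$ of two twins satisfies $\chi(\delta,\delta)=1$.
\end{lemma}
\begin{proof}
Twins $i,j$ satisfy $q_{jj}=\pm q_{ii}$ and $\qti_{ij}=q_{ii}^2$, and have the same edges to all other vertices. If they are joined, they span a diagram of Cartan type, which is finite only for $q_{ii}=q_{jj}=\omega$. Otherwise both labels are $-1$. They have at most one further neighbour, as there are no $4$-cycles \cite[Lemma 23]{H}. The diagrams of this shape in \cite[Tables 1--4]{H} are those listed.
\end{proof}

Put $h_i(\gamma)=\sum_{j\ne i}\gamma_j$. The \emph{initial elements at $i$} are $x_i^{N_i}$, if $N_i<\infty$, and the $\sigma_{ij}=(\ad_cx_i)^{m_{ij}+1}x_j$ with $j\ne i$. They generate the defining ideal of $\toba_\bq$ in the degrees with $h_i\le1$.

Call an $\N_0^\theta$-graded pre-Nichols algebra $R$ \emph{tame} if either it is a transparent extension of $\toba_\bq$, or $\GK R<\infty$ and $\bq$ has no exceptional component. Several cases of the next lemma are in \cite{ASa} and \cite[\S3]{ACS1}.

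\begin{lemma}\label{lem:serre}
In a tame $R$, every non-zero initial element is primitive, transparent and central.
\end{lemma}
\begin{proof}
Put $q=q_{ii}$, $r=q_{jj}$, $m=m_{ij}$ and $\sigma=\sigma_{ij}$. The element $x_i^{N_i}$ is primitive. If it is non-zero, then it is transparent; in the case of finite $\GK$ this follows from \ref{F3}, since its label is $1$. If $\qti_{ij}\ne q^{-m}$, then $N_i\alpha_i$ is not transparent, so $\sigma=[x_i^{N_i},x_j]_c=0$. If $\qti_{ij}=q^{-m}$, then $\sigma$ is primitive. This settles transparent extensions, by Lemma \ref{lem:core}.

Now let $\GK R<\infty$ and $\sigma\neq0$. By \ref{F3} we may adjoin $\sigma$ as a vertex $0$, with
\[ q_{00}=q^{m+1}r,\qquad\qti_{i0}=q^{m+2},\qquad\qti_{j0}=q^{-m(m+1)}r^2. \]
We use two properties of the paths in \cite[Table 2]{H}. The integer $m_{kl}$ at an end vertex $k$ is at most $2$. The two integers at the middle vertex add up to at most $4$. As in \cite[Proposition 3.2]{ASa}, we have:
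\begin{equation}\label{eq:bad}
\vx{a}\ed{a^2}\vx{ab}\ed{b^2}\vx{b}\quad\text{has infinite root system if }a\ne\pm1,\ b\ne1.
\end{equation}
Indeed, for $b=-1$ the first two vertices are twins not listed in Lemma \ref{lem:twins}. For $b\neq-1$, finiteness forces $a$ and $b$ to have order $3$ or $4$. Then either $ab=1$, or the diagram is of non-finite Cartan type.

We show that $\sigma$ is transparent.

\emph{Case 1: $m=0$.} By \eqref{eq:bad}, $q=r=-1$. Then $q_{00}=1$, so $\sigma$ is transparent. In particular, generators of different components commute, since otherwise both would be isolated with label $-1$. From now on $m\ge1$.

\emph{Case 2: $\qti_{i0}=1$.} This is \eqref{eq:bad} with $a=q$ and $b=q_{00}$. So $q_{00}=1$, and $\sigma$ is transparent.

\emph{Case 3: $\qti_{i0}\ne1\ne\qti_{j0}$.} By \cite[Lemma 9(ii)]{H}, the edges of a triangle have product $1$ and some label is $-1$. If only one label is $-1$, then each other label is inverse to its edge towards that vertex. Here we get $\qti_{j0}=q^{-2}$, so $q\ne-1$. We cannot have $r=q_{00}=-1$, as this gives $\qti_{j0}=1$. If $r=-1$, then $q^{m-1}=1=q_{00}q^{-2}=-q^{m-1}$. If $q_{00}=-1$, then $q^{m+3}=1$ and $r=q^2$, so $q_{00}=1$. Both are absurd.

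\emph{Case 4: $\qti_{i0}\ne1=\qti_{j0}$ and $q\ne-1$.} Let $m'=m_{i0}$. Then $N_i$ divides $m+m'+2$, we have $m+m'\le4$, and the roles of $j$ and $0$ are symmetric. If $m=m'=2$, then $r=q_{00}=-1$ and $q^3=1$, which gives twins not listed in Lemma \ref{lem:twins}. Otherwise we may take $m=1$, so $r=\pm q$ and $N_i=m'+3\in\{4,5,6\}$. Then either $q_{00}=1$, or the path is of Cartan type with some $m_{kl}\ge3$. So this case does not occur.

\emph{Case 5: $\qti_{j0}=1$ and $q=-1$.} Then $r=-1$, and $\sigma=[x_i^2,x_j]_c$ is a twin of $x_j$. By Lemma \ref{lem:twins}, the component of $i$ is $A_n(-1)$ and $j$ is an end vertex, say $(i,j)=(2,1)$. By hypothesis $n\ge4$. The same argument gives $\sigma_{23}=0$, and Case 1 gives $\sigma_{13}=0$.

Use \eqref{eq:z} with $x=x_2$, $u=x_1$ and $v=x_3$. The element $z=\{\bar u,\bar v\}$ satisfies $\Delta'(z)=2\sigma\ot v$. Let $W=V\oplus\ku\sigma$. The class of $z$ in degree $4$ of $\gr_WR$ is primitive, has label $1$, and is joined to the vertex $4$. So it vanishes, and $z$ is a combination of $\sigma v$ and $v\sigma=-\sigma v$. But $\Delta'(\sigma v)=\sigma\ot v-v\ot\sigma$, a contradiction.

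\emph{Centrality.} A non-zero $[\sigma,x_k]_c$ would be a primitive twin of $x_k$, with $k$ in the component of $i$. That component would then arise from a diagram of Lemma \ref{lem:twins} by deleting a twin. It is also Weyl equivalent to a diagram of that lemma, because $s_i(\deg\sigma)=\alpha_j-\alpha_i$. Only $A_3(-1)$ has both properties, and it is excluded. So $\sigma$ is central. Finally, $[x_i^{N_i},x_j]_c=(\ad_cx_i)^{N_i-m-1}\sigma_{ij}=0$, since $\sigma_{ij}$ is central and has non-transparent degree when $m+1=N_i$ and $x_i^{N_i}\ne0$.
\end{proof}

\subsection{Reflections}
Put $\kappa_R=\Hc_R/\Hc_{\toba_\bq}$. Let $R$ be $\N_0^\theta$-graded, and suppose that the initial elements at $i$ vanish in $R$. Write $R=K\#\toba(\ku x_i)$. By \cite[\S\S12.3, 13.4, 13.5]{HS}, there is an $\N_0^\theta$-graded pre-Nichols algebra
\[ \rho_iR=\Omega(K)\#\toba(\ku x_i^*) \]
of $\rho_i\bq$. Here $\Omega$ is a braided equivalence of categories of Yetter--Drinfeld modules. It keeps the underlying spaces, with degrees changed by $s_i$, and is the identity on objects with trivial action and coaction of $\toba(\ku x_i)$.

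Hence $\kappa_{\rho_iR}=s_i(\kappa_R)$, so $\rho_iR$ is tame if $R$ is. If $R$ is a transparent extension, then $Z(R)\subseteq K$ has trivial action and coaction, so $Z(\rho_iR)\simeq Z(R)$ as Hopf algebras.

\begin{prop}\label{prop:rigid}
Let $W$ be opaque, with finite root system and no exceptional component. Then every pre-Nichols algebra $R$ of $W$ with finite $\GK$ is a transparent extension of $\toba(W)$.
\end{prop}
\begin{proof}
The claim depends only on $\Hc_R$. Replace the defining ideal by the ideal of its leading components for the lexicographic order of $\Z^\theta$. Thus we may assume that $R$ is $\N_0^\theta$-graded, hence tame.

Let $w_0=s_{i_1}\cdots s_{i_M}$ be the longest element of the Weyl groupoid ending at $\bq$. Put $R_0=R$. Obtain $R_k$ from $R_{k-1}$ by factoring out the initial elements at $i_k$ and then reflecting. By Lemma \ref{lem:serre} and \ref{F1},
\[ \kappa_{R_{k-1}}=g_k\,s_{i_k}(\kappa_{R_k}), \]
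with $g_k$ supported in transparent degrees. All these series have non-negative coefficients and constant term $1$. So the support of $w_0(\kappa_{R_M})$ lies in that of $\kappa_R$, hence in $\N_0^\theta$. It also lies in $-\N_0^\theta$. Therefore $\kappa_{R_M}=1$, and $\kappa_R$ is supported in transparent degrees.
\end{proof}

\begin{prop}\label{prop:roots}
The Lie algebra $\n^\bq$ has a one-dimensional component in each degree of $\Phi_+^\bq$, and no others. The set $\Phi^\bq$ consists of $\pm\Phi_+^\bq$ and the differences of twins.
\end{prop}
\begin{proof}
Let $\mathfrak z$ be the span of the initial elements at $i$ in $\htoba_\bq$. The quotient $\htoba_\bq/\langle\mathfrak z\rangle$ agrees with $\toba_\bq$ in the degrees with $h_i\le1$. By \ref{F1}, it corresponds to the subalgebra $\n^\bq_{h_i\ge2}$, and $\n^\bq_{h_i\le1}$ has the graded dimension of $\mathfrak z$. Reflecting this quotient, and then exchanging $\bq$ and $\rho_i\bq$, we obtain an isomorphism of Lie algebras that acts by $s_i$ on degrees:
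\begin{equation}\label{eq:transport}
\n^\bq_{h_i\ge2}\simeq\n^{\rho_i\bq}_{h_i\ge2}.
\end{equation}

We claim that $\n^\bq_\gamma\ne0$ whenever $\gamma$ is the degree of an initial element and is transparent. In the notation of Proposition \ref{prop:univ}(c), we have $J'_\gamma\ne J_\gamma$. If $\xi$ has degree $\gamma$ and vanishes on $J'$, then so does $[\xi,x_k^*]_c$. So it suffices that $J'=J$ in all degrees $\gamma+\alpha_k$. By Lemma \ref{lem:twins} applied to $\rho_i\bq$, there are three cases.
\begin{itemize}[leftmargin=*]
\item $\gamma=N_i\alpha_i$. Then $h_i(\gamma+\alpha_k)\le1$. The only possible initial element of this degree is $[x_i^{N_i},x_k]_c\in J'$.
\item $\gamma=\alpha_i+\alpha_j$. For $k\in\{i,j\}$ there is no initial element of degree $\gamma+\alpha_k$. Any other $k$ is joined to both $i$ and $j$, or to neither. In degree $\gamma+\alpha_k$, both $T(V)/J'$ and $\toba_\bq$ then have dimension $4$, respectively $1$.
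\item $\gamma=2\alpha_i+\alpha_j$, where $i,j$ are twins with label $\omega$. Here we argue directly. The degree $3\alpha_i$ is transparent, so $x_i^3\ne0$ in $\htoba_\bq$. The action of $\mathfrak{gl}_2$ from Proposition \ref{prop:univ}(b) gives a non-zero primitive element of degree $\gamma$.
\end{itemize}

Define $\mu^\bq(\pm\gamma)=\dim\n^\bq_\gamma$ for $\gamma\in\N_0^\theta$. Let $\mu^\bq$ be $1$ on differences of twins and $0$ elsewhere. Then $\mu^{\rho_i\bq}(s_i\gamma)=\mu^\bq(\gamma)$. For $|h_i(\gamma)|\ge2$ this is \eqref{eq:transport}. For $|h_i(\gamma)|\le1$ it follows from the claim, because $s_i$ exchanges $\deg\sigma_{ij}$ with $\alpha_j-\alpha_i$, negates $N_i\alpha_i$, and fixes the differences of twins other than $i$.

So the support of $\mu^\bq$ contains $\Phi^\bq$. Conversely, a positive degree in the support leaves $\N_0^\theta$ at some step along $w_0$. Just before that step it is the transparent degree of an initial element. Hence it lies in $\Phi^\bq$ and has multiplicity $1$.
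\end{proof}

\subsection{Proof of Theorem \ref{thm:roots}}
Here $\n(V)=\n^\bq$, and $C(V,\h)$ is the extension of $\toba_\bq$ attached to $\h$. Part (b) follows from (a) and Propositions \ref{prop:univ}, \ref{prop:rigid} and \ref{prop:roots}. For (a) we may assume that $\bq$ is connected. Let $\Phi_0\subseteq\Phi^\bq$ be the part coming from the degrees $\pm N_i\alpha_i$; this is the set of rescaled Cartan roots.

Suppose that no diagram Weyl equivalent to $\bq$ has twins, so that $\Phi^\bq=\Phi_0$. If $\dim\toba_\bq<\infty$, then $\Phi_0$ is a root system, and the distinguished pre-Nichols algebra is a transparent extension whose Lie algebra is, up to a twist, the corresponding positive part \cite{An2,AAR}. It equals $\n^\bq$ by dimension. If $\dim\toba_\bq=\infty$, the tables show that $\Phi_0$ is empty or of type $A_1$, cf. \cite{C}. It remains to treat the Weyl classes of the diagrams in Lemma \ref{lem:twins}.

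\emph{Classes} (a) \emph{and} (b). Taking Weyl group orbits, we find that $\Phi^\bq$ has type $G_2$ in (a), type $B_n$ for $D_n(-1)$ with $n\neq4$, and type $F_4$ for $D_4(-1)$. The long roots form $\Phi_0$. Twist so that all $q_{ij}$ are powers of $q_{11}$ and twins have equal rows and columns. Then $\n^\bq$ is an ordinary Lie algebra. It contains the positive part attached to $\Phi_0$ \cite[Chapter 35]{Lu}, \cite{AAR}.

The general linear algebra of the span of the twins acts on $\n^\bq$. Let $\mathfrak u$ be its strictly triangular part. Then $\n^\bq\rtimes\mathfrak u$ is graded by a positive system of $\Phi^\bq$, with one-dimensional components. Its simple root vectors satisfy the Serre relations for degree reasons. They generate $\mathfrak u$, and then all $\n^\bq_{N_i\alpha_i}$ by $\mathfrak{sl}_2$-theory, hence all long root spaces. Each short root of $\Phi_+^\bq$ lies on a string, in the direction of a difference of twins, whose ends are long. So they generate everything. By dimension, $\n^\bq\rtimes\mathfrak u$ is the positive part attached to $\Phi^\bq$, and (a) follows.

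\emph{Classes} (c), (d) \emph{and} (e). Number the twins $1,3$ and their common neighbour $2$. Start from the triangle in (d), and from $r=\omega$ in (e). The set $\Phi^\bq-\Phi_0$ is, up to sign:
\begin{align*}
\text{(c)}\quad&\alpha_3-\alpha_1\xrightarrow{s_1}13\xrightarrow{s_2}12^23;\\
\text{(d)}\quad&\{\alpha_3-\alpha_1,1^23,13^2\}\xrightarrow{s_2}\{\alpha_3-\alpha_1,1^22^33,12^33^2\}\\
&\qquad\xrightarrow{s_1}\{13,12^33,1^22^33^2\}\xrightarrow{s_3}\{\alpha_1-\alpha_3,12^33^2,1^22^33\};\\
\text{(e)}\quad&\alpha_3-\alpha_1\xrightarrow{s_1}13\xrightarrow{s_2}12^23\xrightarrow{s_4}12^234^3\xrightarrow{s_3}12^23^24^3.
\end{align*}
Indeed, up to renumbering, every other reflection preserves these sets, reverses an arrow, or sends $13$ to a difference of twins.

In (c), $\Phi^\bq$ has type $A_1^3$ if $r$ is a root of unity and type $A_1$ otherwise, and $\n^\bq$ is abelian for degree reasons. In (d) and (e), $\Phi_0$ has type $A_2\times A_1$ and $B_3$ respectively \cite{AAR}, so $\Phi^\bq$ has type $G_2\times A_1$ and $B_3\times A_1$. In the first diagram of (d) and the last of (e), the large factor is supported on a subdiagram of Cartan type $A_2$ or $B_3$. The corresponding part of $\n^\bq$ embeds in the Lie algebra of that subdiagram, which we have already determined, and equals it by dimension. The remaining root space is central for degree reasons. The other diagrams follow from \eqref{eq:transport}. \qed

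\begin{remark}\label{rem:correction}
For the last three diagrams of (d) we get $\GK\htoba_\bq=6,7,6$, and for the triangle we get $6$. The values in \cite{ACS2,AC} are $6,6,4$ and $4$. For the four diagrams of (e) without twins we get $10$ instead of $9$.

Here is an independent check. The last diagram of (e) is the value at $q=\omega^2$ of the diagram
\[ \vx{q^2}\ed{q^{-2}}\vx{q^2}\ed{q^{-2}}\vx{q}\ed{q^{-1}}\vx{-1} \]
of super type $F(4)$. In the generic Nichols algebra, take the subalgebra generated by the $x_i$ over the local ring at $q=\omega^2$. Its specialization is a pre-Nichols algebra with the generic Hilbert series. Since $F(4)$ has ten positive even roots, it has $\GK=10$.
\end{remark}

\section{Cores of finite GK-dimension}\label{sec:cores}

\subsection{Marked stars}
Let $P=\ku x\oplus Y$ be a star, normalized as in \S\ref{subsec:stars}. Choose a homogeneous basis $y_1,y_2,\dots$ of $Y$ with non-decreasing heights, and let $h$ be the largest of these heights.

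\begin{definition}\label{def:marking}
A \emph{marking} of $P$ consists of a linear map $\ma:Y\to Y$ and two maps $(u,v)\mapsto\mb_uv,\ \mc_uv$ from $Y\times Y$ to $Y$. The last two are quadratic in $u$, linear in $v$, and zero for $u=v$. We require that:
\begin{itemize}
\item $\ma u$, $\mb_uv$, $\mc_uv$ have the degrees of $[x^2,u]$, $[u^2,v]$, $[\bar u^2,v]$, also after polarization;
\item $\ma=0$ or $\mb=0$;
\item $\ma$ is a derivation of the operation $\mc$.
\end{itemize}
A marking of an opaque space with finite root system is a marking of each component that is a star.
\end{definition}

The operations raise heights. So $\mb=\mc=0$ unless $\dim Y=3$. In that case put $y=y_3$; then $\mb$ and $\mc$ take values in $\ku y$ and factor through $Y/\ku y$. If $\ma\ne0\ne\mc$, then $\ma y_1\in\ku^\times y_2$ and $\ma y_2=0$, and the last condition says that $\mc_{y_2}y_1=0$.

Put $w_{uv}=\{\bar u,v\}$. Let $G(P)$ be the quotient of $T(P)$ by the relations
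\begin{equation}\label{eq:R}
[x^2,u]=\ma u,\qquad[u^2,x]=0,\qquad[u^2,v]=\mb_uv,\qquad[\bar u^2,v]=\mc_uv,
\end{equation}
together with
\begin{align}
&u^2=0,\qquad[w_{uv}^2,t]=0&&\text{if }\mb=0,\label{eq:R0}\\
&x^2=\{u,y\}=\{\bar u,\bar y\}=w_{uy}^2=0,\quad[w_{y_1y_2}^2,y]+2w_{gy}\bar y=0&&\text{if }\mb\ne0.\label{eq:R1}
\end{align}
Here $u,v,t$ run over $Y$, and $g\in Y$ is defined by $g\ot y=y_1\ot\mb_{y_2}y_1+y_2\ot\mb_{y_1}y_2$.

\begin{lemma}\label{lem:prim}
Order the relations so that $u^2=0$, respectively $x^2=0$, comes first, followed by \eqref{eq:R} and then by the rest. Each is primitive modulo the previous ones. Thus $G(P)$ is a Hopf algebra.
\end{lemma}
\begin{proof}
This is clear for the first relation and for the first three in \eqref{eq:R}. Modulo those three alone, \eqref{eq:z} gives
\begin{equation}\label{eq:zv}
\Delta'[\bar u^2,v]=2\,\ma u\ot\{u,v\}-2\{\ma u,v\}\ot u-4\,\ma v\ot u^2-4x^2\ot\mb_uv.
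\end{equation}
This vanishes if all $u^2$ are zero, and also if $x^2=0$ and $\ma=0$.

Now impose the first relation and \eqref{eq:R}, and let $w=w_{uv}=-w_{vu}$. Then
\begin{gather*}
\Delta'w=2\bar u\ot v-2\bar v\ot u+2x\ot[u,v],\qquad\{x,w\}=[\bar v,\bar u],\\
[w,u]=\overline{\mb_uv},\quad[w,v]=-\overline{\mb_vu},\quad[w,\bar u]=-\mc_uv,\quad[w,\bar v]=\mc_vu.
\end{gather*}
Square $\Delta w$. The terms in $[\bar u,\bar v]\ot[u,v]$ cancel, and we obtain
\begin{equation}\label{eq:w2}
\begin{aligned}
\Delta'(w^2)={}&4\bar u^2\ot v^2+4\bar v^2\ot u^2-2\{\bar u,\bar v\}\ot\{u,v\}\\
&-2\,\mc_uv\ot v-2\,\mc_vu\ot u+\Theta(u,\mb_vu)+\Theta(v,\mb_uv),
\end{aligned}
\end{equation}
where $\Theta(u,t)=2\bar u\ot\bar t-4x\bar u\ot t+2x\ot[u,\bar t\,]$.

If $\mb=0$, then $\Delta'(w^2)\in Y\ot Y$. This commutes with $\Delta t$, so $[w^2,t]$ is primitive.

Let $\mb\ne0$. Then $\{u,y\}$ and $\{\bar u,\bar y\}$ are primitive, by \eqref{eq:z}. Modulo them $w_{uy}^2$ is primitive, by \eqref{eq:w2}. For $w=w_{y_1y_2}$, all terms of \eqref{eq:w2} commute with $\Delta y$ except $\Theta(g,y)$. Put $w'=w_{gy}$. We have $[g,\bar y]=2g\bar y+w'$, $\{x,w'\}=2\bar y\bar g$ and $[w',y]=0$. Using these, we find
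\begin{align*}
[\Theta(g,y),\Delta y]={}&-2w'\ot\bar y+4(xw'-\bar y\bar g)\ot y+2\bar y\ot(w'+2g\bar y)\\
&+4\bar g\ot\bar yy+4x\ot(w'y+2g\bar yy).
\end{align*}
Expanding $\Delta(w')\Delta(\bar y)$ shows that this equals $-2\Delta'(w'\bar y)$.
\end{proof}

\begin{lemma}\label{lem:G}
The space $P$ embeds in $G=G(P)$, and $\gr_PG$ is a transparent extension of $\toba(P)$. If $P$ embeds in a Hopf quotient $K$ of $G$, then $G\to K$ is transparent and $\Pc_o(K)=P$.
\end{lemma}
\begin{proof}
\emph{Embedding.} If $\mb=\mc=0$, the relations are homogeneous in $Y$. The only one of degree $\le1$ in $Y$ is the rewriting rule $x^2u=ux^2+\ma u$. So $P$ embeds.

Otherwise $x,y_1,y_2$ survive modulo $y$ for the same reason, and we must show that $y\ne0$. Let $G'$ be generated by $x,y_1,y_2$, subject to the first two relations in \eqref{eq:R} and to $u^2=0$, respectively $x^2=0$. The other relations of height $\le h$ have the form $e=\lambda_ey$, where $e$ is one of
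\[ [y_1^2,y_2],\quad[y_2^2,y_1],\quad[\bar y_1^2,y_2],\quad[\bar y_2^2,y_1]. \]
It suffices to see that no $e$ with $\lambda_e\ne0$ lies in the ideal of $G'$ generated by the other three.

Let $\ma=0$. If $\mb\ne0$, the first two elements are non-zero in the quotient $T(y_1,y_2)$ of $G'$. The last two are non-zero in the quotient $\Lambda(x)*\Lambda(y_1,y_2)$, a free product. In each quotient the other pair vanishes, and the two members of a pair have incomparable multidegrees.

If $\ma\ne0$, only $e=[\bar y_1^2,y_2]$ matters, and the other three are zero or have greater height. As $\ma$ is a derivation of $\Lambda(y_1,y_2)$, the diamond lemma shows that $G'$ is a flat filtered deformation of the algebra with $\ma=0$. So $e\ne0$.

\emph{Growth.} In $\gr_PG$, the elements $x^2$ and $u^2$ are central and primitive. Modulo them, so are the $\bar u^2$. Let $F$ be the quotient by all of these. In $F$, the expressions $[w_{uv},t]$ and $[w_{uv},\bar t\,]$ are alternating in $u,v,t$. So they equal $\det(u,v,t)\,p$ and $\det(u,v,t)\,p'$ for some $p,p'\in F$, and they vanish if $\dim Y\le2$.

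Thus $[w_{uv}^2,t]=\det(u,v,t)\{w_{uv},p\}$. This is zero by \eqref{eq:R0} or \eqref{eq:R1}; in the second case it is enough to check the three pairs of basis vectors. Also $[x,w_{uv}^2]=[[\bar v,\bar u],w_{uv}]=0$. So the $w_{uv}^2$ are central in $F$, and primitive by \eqref{eq:w2}. Let $F'$ be the quotient by them.

Put $M=Y+\bar Y$ and let $Q$ be the span of the $w_{uv}$. In $F'$ the elements of $Q$ anticommute, so they generate a finite-dimensional algebra $\ku\langle Q\rangle$. The Jacobi identity gives $\{M,p\}+\{M,p'\}\subseteq[Q,Q]$. Commuting $w_{uv}^2=0$ with $M$ gives $\{Q,p\}=\{Q,p'\}=0$. Taking the anticommutator of $\{w_{y_1y_2},p\}=0$ with $\bar y_3$ gives $[p,p']\in\ku\langle Q\rangle$. Hence $F'$ is spanned by the products
\[ x^\epsilon\cdot(\text{ordered square-free monomial in a basis of }M)\cdot\ku\langle Q\rangle\cdot p^i{p'}^j,\qquad\epsilon\in\{0,1\}. \]

If $\dim Y=1$ or $2$, then $\dim F'\le8$ or $64$ respectively, so $F'=\toba(P)$. All the quotient maps above are transparent, and the claim follows. If $\dim Y=3$, then $F'$ has polynomial growth. So does $\gr_PG$, as we factored out finitely many successively central elements. Now apply Proposition \ref{prop:rigid} to $D_4(-1)$.

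Finally, $\gr_PK$ lies between $\gr_PG$ and $\toba(P)$, so $G\to K$ is transparent. A homogeneous primitive element of $K$ outside $P$ has a primitive symbol of degree $\ge2$, which must be transparent.
\end{proof}

Let $C(P)$ be the core of $G(P)$. It has finite $\GK$, by Proposition \ref{prop:roots}, and $\Pc_o(C(P))=P$. For the zero marking, $C(P)=\toba(P)$.

\subsection{The connected case}

\begin{prop}\label{prop:stars}
Let $C$ be a core of finite $\GK$, generated by a space $W\subseteq\Pc(C)$ of type $A_2(-1)$ or $A_3(-1)$. Then $P=\Pc_o(C)$ is a star, the formulas \eqref{eq:R} define a marking of $P$, and $C=C(P)$. Moreover, $W$ generates $P$ under the marking.
\end{prop}
\begin{proof}
Modulo transparent degrees there are three non-zero classes of degrees. Each has label $-1$. Two vertices are joined, by an edge $-1$, exactly when their classes differ. By \ref{F3}, $P$ is a star $\ku x\oplus Y$. Commutators with $x^2$ and $u^2$ preserve primitivity and classes, and raise heights. So $[u^2,x]=0$, and $\ma$ and $\mb$ are defined.

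We show that $\mb\ne0$ implies $\ma=0$. If $\mb\ne0$, then $P$ has type $D_4(-1)$, so $\pi:\gr_PC\to\toba(P)$ is transparent by Proposition \ref{prop:rigid}. By \eqref{eq:zv}, the element $r=[\bar u^2,v]-2(\ma u)\{u,v\}+4(\ma v)u^2$ satisfies
\[ \Delta'r=-2\{u,v\}\ot\ma u-2\{\ma u,v\}\ot u+4u^2\ot\ma v-4x^2\ot\mb_uv. \]
All left legs are transparent and primitive, so $\pi$ kills their symbols. Suppose that $r\notin P$. Then $\pi$ sends the symbol of $r$ to a primitive element of degree $\ge2$, hence to $0$. So this symbol is a non-transparent left coinvariant, which is impossible. Thus $\Delta'r=0$.

Apply $[-,u]$ to the left legs of $\Delta'r=0$:
\[ \mb_uv\ot\ma u-[\{\ma u,v\},u]\ot u-2\,\ma u\ot\mb_uv=0. \]
For generic $u,v$ we have $\mb_uv\in\ku^\times y$ and $u\notin\ku y$, while $[\{\ma u,v\},u]\in\ku y$. The left legs show that $\ma u\in\ku y$. The right legs then show that the middle term vanishes, and so $\ma u=0$.

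If $\mb=0$, the $u^2$ are central, so they vanish in the core $C$. If $\mb\ne0$, the same holds for $x^2$. By \eqref{eq:zv}, $[\bar u^2,v]$ is primitive, so $\mc$ is defined. We have $\mc_uu=0$ because $\{\bar u,u\}=[x,u^2]=0$. Since $[x^2,-]$ is a derivation, we obtain a marking.

A primitive element of height $>h$ vanishes in $C$ if it is in the class of $Y$. It also vanishes if it is transparent, since it is then central. The components of $[w_{uv}^2,t]$ in \eqref{eq:R0} that do not involve three basis vectors are zero already. All other remaining relations have height $>h$, so they hold by Lemma \ref{lem:prim}. By Lemmas \ref{lem:G} and \ref{lem:core}, $C=C(P)$.

Let $P'=\ku x\oplus Y'$ be generated by $W$ under the marking, and suppose that $P'\ne P$. Then $\dim Y'\le2$, so $\mb$ and $\mc$ vanish on $Y'$. As $P'$ generates $C$, the $u^2$ with $u\in Y'$ are central, hence zero. So $C$ is a quotient of $G(P')$, and Lemma \ref{lem:G} gives $P=P'$, a contradiction.
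\end{proof}

\subsection{The non-connected case}
Let $P$ be a marked opaque space with components $P_\ell$. Put $C(P)=\bigotimes_\ell C(P_\ell)$, where $C(P_\ell)=\toba(P_\ell)$ if $P_\ell$ is not a star. This is a core. Proposition \ref{prop:univ}, applied to $T(P)\to C(P)$, defines $\n(P)$ and the extensions $C(P,\h)$.

The algebra $\gr_PC(P,\h)$ is a transparent extension of $\toba(P)$, as its Hilbert series shows. So $\Pc_o(C(P,\h))=P$. By Proposition \ref{prop:roots}, $\Pc(C(P,\h))$ is finite-dimensional and $\dim\n(P)\le|\Phi_+^P|$. For a star, $|\Phi_+^P|\le21$. Generators of different components commute in $C(P,\h)$, so $\n(P)=\bigoplus_\ell\n(P_\ell)$.

\begin{theorem}\label{thm:opaque}
Let $K$ be a Hopf algebra of finite $\GK$ generated by an opaque space $W\subseteq\Pc(K)$. Then $K=C(P,\h)$ for $P=\Pc_o(K)$, a unique marking and a unique $\h$. A graded subspace of $P$ generates $K$ if and only if it generates $P$ under the marking.
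\end{theorem}
\begin{proof}
Let $C$ be the core of $K$, and shrink $W$ to a minimal generating space of $C$. Then $C$ is a pre-Nichols algebra of $W$. Generators of different components $W_\ell$ commute, by Case 1 of Lemma \ref{lem:serre}, which used only \ref{F3}. So each $W_\ell$ generates a core $C_\ell$.

The surjection $\bigotimes C_\ell\to C$ is injective on primitive elements. Indeed, if $\sum z_\ell=0$ with $z_\ell\in\Pc(C_\ell)$ of the same degree, then each $z_\ell$ is transparent and central. So it is an isomorphism. By Propositions \ref{prop:rigid} and \ref{prop:stars}, $C=C(P)$, and $W$ generates $P$ under the marking.

Now let $W'\subseteq\Pc_o(K)$ be any graded subspace whose image generates $P$ under the marking. Let $K'$ be the subalgebra generated by $W'$. The space $\Pc_o(K')$ embeds in $P$, and we claim that it is all of $P$.

Otherwise it meets some star in $\ku x\oplus Y'$ with $Y'\ne Y$. The space $Y'$ is stable under $\ma$ and $\mb$, and $\dim Y'\le2$, so $\mb$ vanishes on $Y'$. If $\ma$ does not vanish on $Y'$, choose a basis $u,v$ with $\ma u=v$ and $\ma v=0$. Since $x^2$ commutes with $u^2$ and $\{u,v\}$, we get $\{u,v\}=v^2=0$ in $K$. In either case, \eqref{eq:zv} shows that $[\bar u^2,v]$ and $[\bar v^2,u]$ are primitive in $K'$ for a basis $u,v$ of $Y'$. So $Y'$ is also stable under $\mc$, a contradiction.

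Thus $P$ lifts to $\Pc_o(K)$ and lies in $K'$. Hence $K'=K$, and $K=C(P,\h)$ by Proposition \ref{prop:univ}.
\end{proof}

\section{Pre-Nichols algebras of an arbitrary braiding matrix}\label{sec:main}

We return to $V=V_0\oplus V_1$ and $\Gamma=\Z^\theta/L$.

\subsection{Proof of Theorem \ref{thm:main}}
\emph{From triples to algebras.} Let $P$ be an enlargement. We first check that $\f$ acts on $C(P)$. It preserves each component, so only marked stars need attention. There $\f$ kills $x$ and $y$ and preserves the marking. So it preserves the ideal generated by all relations of $G(P)$ other than the last one in \eqref{eq:R1}. It sends that last relation to a primitive element in the class of $Y$ and of height $>h$, which is zero by Lemma \ref{lem:G}.

An action on a Hopf algebra $K$ descends to its core, because $Z(K)+e(Z(K))$ is a central transparent subcoalgebra for $e\in\f$. So $\f$ acts on $C(P)$. By Proposition \ref{prop:univ}(b), it acts on $\n(P)$, and on $K=C(P,\h)$ when $\h$ is stable.

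As $\f$ is transparent, $S=K\rtimes U(\f)$ is a Hopf algebra with the tensor product coalgebra structure. It is a pre-Nichols algebra of $V$ by Theorem \ref{thm:opaque}, and $\Pc(S)=P\oplus\p\oplus\f$. Let $\rr$ satisfy (iii). Then $U(\rr)$ is an $\ad_c$-stable Hopf subalgebra of $S$. By \ref{F1}, it is the algebra of coinvariants of $S\to R:=S/\langle\rr\rangle$. So the kernel of this map meets $\Pc(S)$ exactly in $\rr$.

Choose a graded complement $\mathfrak m$ in $\f$ of the projection of $\rr$. The ordered PBW monomials in a basis of $\mathfrak m$ span a subcoalgebra $S(\mathfrak m)$ of $U(\f)$. Multiplication $K\ot S(\mathfrak m)\to R$ is a coalgebra map. It is injective on primitive elements, hence injective, and it is bijective by Hilbert series. Therefore
\begin{equation}\label{eq:final}
\Pc(R)=\Pc(S)/\rr,\qquad\Hc_R=\Hc_{C(P)}\,\Hc_{U(\h)}\,\Hc_{S(\mathfrak m)}.
\end{equation}
So $R$ is a pre-Nichols algebra of $V$, and
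\[ \GK R=\GK C(P)+\dim\h+\dim\mathfrak m_{\mathrm{even}}<\infty. \]

The triple is recovered from $R$. The $\f$-module $P$ is $\Pc_o(R)$. The subalgebra that it generates is $K$, which determines the marking and $\h$. Finally, $\rr$ is the kernel of $\Pc(S)\to R$.

\emph{From algebras to triples.} Let $R$ be a $\Gamma$-graded pre-Nichols algebra with finite $\GK$. The Lie algebra $\f$ acts on $R$ by $\ad_c$ and preserves $\Pc(R)$. Put $W=U(\f)V_1$. Every vertex of $W$ outside $V_1$ is a twin of a vertex of $V_1$. So $W$ is finite-dimensional, by \ref{F3} and Lemma \ref{lem:twins}, and it is opaque.

By Theorem \ref{thm:opaque}, $W$ generates a subalgebra $K=C(P,\h)$, and $W$ generates $P$ under the marking. The action of $\f$ on $K$ descends to $C(P)$. So the marking is invariant, $P$ is an enlargement, and $\h$ is stable.

We get a surjection $S=K\rtimes U(\f)\to R$. Let $\rr$ be its kernel on $\Pc(S)$. Since $K$ and $V$ embed in $R$, the space $\rr$ is an ideal of $\p\rtimes\f$ in heights $\ge2$, with $\rr\cap\p=0$ and $[\rr,P]_c=0$.

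The image of $\f$ in $R$ is generated in height $1$. If it were infinite-dimensional, it would be non-zero in every height. By PBW, $R$ would then grow at least like the number of partitions into distinct parts, which is impossible. So $\rr$ has finite codimension. By \eqref{eq:final} and \ref{F2}, $S/\langle\rr\rangle\to R$ is an isomorphism.

If $L=0$, then $\p$ and $\f$ have no degree in common, so $\rr\subseteq\f$. \qed

\begin{remark}
The proof also describes the order. We have $\toba(P,\h,\rr)\le\toba(P',\h',\rr')$ if and only if $\id_{V_1}$ extends to an $\f$-linear Hopf map $C(P,\h)\to C(P',\h')$ and the induced map of smash products sends $\rr$ into $\rr'$. For $P=P'$, the first condition means that $\h'\subseteq\h$.
\end{remark}

\subsection{Examples}

\begin{example}\label{ex:exc}
Let $V$ be of type $A_2(-1)$. Besides $P=V$ there are six enlargements. We choose which generator is $x$, call the other $y_1$, and put $y_2=\ma y_1$. Then either $\dim Y=2$, or $y_3=\ma y_2$, or $y_3=\mc_{y_1}y_2$.

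Let $V$ be of type $A_3(-1)$. In a proper enlargement exactly one of $\ma,\mb,\mc$ is non-zero, and it is given by a linear form on $\ku x_1\oplus\ku x_3$. With the braiding of \S\ref{subsec:stars} and $L=L_\bq$, the proper enlargements form three projective lines. For $L=0$ there are six.
\end{example}

\begin{coro}\label{cor:question}
Let $\bq$ be connected with finite root system. It has a pre-Nichols algebra of finite $\GK$ that is not a braided central extension of $\toba_\bq$ if and only if it is of type $A_2(-1)$ or $A_3(-1)$.
\end{coro}
\begin{proof}
For the enlargements $P\neq V$ of Example \ref{ex:exc}, one of $x^2$, $u^2$, $\bar u^2$ is a non-central coinvariant of $C(P)\to\toba_\bq$. The converse is clear for a point with label $\pm1$, and otherwise follows from Theorem \ref{thm:roots}(b).
\end{proof}

\begin{example}
Let $V$ consist of one point with label $1$ and $d$ isolated points with label $\omega$. The largest enlargement has $d$ components of Cartan type $A_2$. Taking $\h=\n(P)$ and $\rr=0$ gives a pre-Nichols algebra with $\GK=5d+1$. For $d=1$ this is the algebra of $\GK$ $6$ found in \cite[Theorem 1.1(c)]{ASa}.
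\end{example}

\end{document}
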